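\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\ketbra}[2]{| #1 \rangle\langle #2 |}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}

\title[PPT States of Full Schmidt Number]{Maximal Operator Systems and PPT States of Full Schmidt Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $n \geq 2$ there are states on $\bb{C}^m \otimes \bb{C}^n$ with positive partial transpose and Schmidt number $n$, the largest value possible, as soon as $m \geq \exp(Cn^4)$. The case $n = 3$ answers a question of Krebs and Gachechiladze. Dually, we obtain indecomposable maps on $M_n$ that are both $(n-1)$-positive and $(n-1)$-copositive. We construct positive elements of the $(n-1)$-super minimal operator system from a norm inequality for commuting formally normal operators, and we prove this inequality for a lattice of Aharonov--Bohm fluxes. We also show that, in the same dimensions, every semidefinite relaxation of the set of separable states contains a state of Schmidt number $n$.
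\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide whether positivity of the partial transpose forces the Schmidt number of a quantum state below the dimension of its smaller subsystem. We find that the answer is negative for every value of that dimension. We first describe the problem and what is known about it.

States with positive partial transpose (PPT states) cannot be distilled \cite{HHH98}, and for this reason they were long regarded as weakly entangled. The Schmidt number \cite{TH00} gives a way of testing this view. For a state on $\bb{C}^m \otimes \bb{C}^n$ with $m \geq n$, it is an integer between $1$ and $n$. When $n = 2$, the value $n$ is attained by the entangled PPT states on $\bb{C}^4 \otimes \bb{C}^2$ \cite{Wor76,Hor97}. Sanpera, Bru{\ss} and Lewenstein \cite{SBL01} conjectured that no PPT state attains it when $m = n = 3$, and this was proved by Yang, Leung and Tang \cite{YLT16}. The same statement was conjectured for all $m = n$ in \cite{CMW19}, and Lee \cite{Lee26} recently proved it for $m = n = 4$.

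In the other direction, PPT states with Schmidt number proportional to $n$ were constructed in \cite{HLLM18}, and the constructions of \cite{PV19,KG24} reach about $n/2$. The strongest result so far is due to Johnston and Lovitz \cite{JL26}, who obtain Schmidt number at least $n - \lfloor\sqrt{2n-1}\rfloor$ when $m = n$, and at least $n-1$ when $m \geq 3n-4$. To our knowledge, no PPT state of Schmidt number $n$ has been found for any $n \geq 3$, however large $m$ is taken. Krebs and Gachechiladze \cite{KG24} pose the case $n = 3$ as an open problem; see also \cite{MMO21}. In the language of linear maps, the problem asks whether every $(n-1)$-positive map from $M_n$ to a matrix algebra is decomposable.

We will show that PPT states of Schmidt number $n$ exist for every $n \geq 2$ and every $m \geq \exp(C_0n^4)$, where $C_0$ is an absolute constant. By increasing $m$, one can arrange that vectors of Schmidt rank $n$ carry almost all of the weight in every decomposition of the state. We will also show that no stronger semidefinite test does better: in these dimensions, every semidefinitely representable set that contains the separable states contains a state of Schmidt number $n$. Fawzi \cite{Faw21} proved that such a set of states must contain an entangled state whenever $m,n \geq 2$ and $m + n > 5$.

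Johnston, Kribs, Paulsen and Pereira \cite{JKPP11} identified the states of Schmidt number at most $k$, and their witnesses, with the positive elements of the $k$-super maximal and $k$-super minimal operator systems on $M_n$, and they used this to turn positivity questions into questions about norms. We make a translation of the same kind for $k = n-1$. A vector has Schmidt rank less than $n$ exactly when its $n$ components satisfy a linear relation. As a result, a lower norm bound for all affine combinations of $n-1$ operators gives a positive element of the $(n-1)$-super minimal operator system. If the operators and their formal adjoints commute, then a finite rank operator that almost commutes with them gives a PPT state that this element detects.

The operators that we use are modelled on Nelson's example \cite{Nel59} of symmetric operators that commute on a dense domain but do not commute strongly. The lower bound rests on the estimate on circles that underlies the magnetic Hardy inequality of Laptev and Weidl \cite{LW99}; planar inequalities with many fluxes appear in \cite{Bal03,MOR04}. The almost commutation is a F{\o}lner condition in the spirit of Connes \cite{Con76}. Our treatment of semidefinite relaxations follows the method of Scheiderer \cite{Sch18} and Fawzi \cite{Faw21}.

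Section~\ref{sec:prelim} fixes notation and recalls the relevant cones. In Section~\ref{sec:formal} we reduce the problem to two norm estimates for formally normal operators, and in Section~\ref{sec:AB} we construct operators that satisfy both. Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}, and its consequences for positive maps. Finally, Section~\ref{sec:sdp} extends the result to arbitrary semidefinite relaxations.

\section{Entanglement and Operator System Preliminaries}\label{sec:prelim}

Throughout, $n \geq 2$ and $d := n-1$. The standard basis of $\bb{C}^n$ is $\ket{0},\ldots,\ket{d}$. Inner products are conjugate linear in the first variable, $fg^*$ is the operator $u \mapsto \ip{g}{u}f$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We write vectors in $\bb{C}^m \otimes \bb{C}^n$ and operators in $M_m \otimes M_n$ as
\begin{align*}
	v = \sum_{j=0}^d v_j \otimes \ket{j} \quad \text{and} \quad X = \sum_{i,j=0}^d X_{ij} \otimes \ketbra{i}{j}.
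\end{align*}
The \emph{partial transpose} $X^\Gamma$ has blocks $(X^\Gamma)_{ij} = X_{ji}$. A \emph{state} is a positive semidefinite operator of trace one, and an operator $\rho \geq 0$ is \emph{PPT} if $\rho^\Gamma \geq 0$.

The \emph{Schmidt rank} of $v$ is $SR(v) := \dim {\rm span}\{v_0,\ldots,v_d\}$. We will work with the cones
\begin{align*}
	C_m^{max,k} & := \Big\{ \sum_{\ell=1}^r \psi_\ell \psi_\ell^* : r \in \bb{N}, \ SR(\psi_\ell) \leq k \text{ for all } \ell \Big\}, \\
	C_m^{min,k} & := \big\{ W = W^* : \ip{v}{Wv} \geq 0 \text{ whenever } SR(v) \leq k \big\}.
\end{align*}
The \emph{Schmidt number} $SN(\rho)$ is the least $k$ with $\rho \in C_m^{max,k}$, and the elements of $C_m^{min,k}$ are called \emph{$k$-block positive}. By \cite[Theorem 5]{JKPP11}, these are the matrix cones of Xhabli's $k$-super maximal and $k$-super minimal operator systems $OMAX^k(M_n)$ and $OMIN^k(M_n)$ \cite{Xha09}. It is immediate that
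\begin{align}\label{eq:duality}
	\Tr(W\sigma) \geq 0 \quad \text{for all } W \in C_m^{min,k} \text{ and } \sigma \in C_m^{max,k}.
\end{align}
Both cones, and also the cone of PPT operators, are preserved by the maps $X \mapsto (A \otimes B)X(A \otimes B)^*$.

The \emph{Choi matrix} of a linear map $\Phi : M_n \rightarrow M_m$ is the operator with blocks $\Phi(\ketbra{i}{j})$. The map is $k$-positive if and only if its Choi matrix lies in $C_m^{min,k}$, and it is $k$-partially entanglement breaking if and only if its Choi matrix lies in $C_m^{max,k}$ (see \cite{SSZ09,JKPP11}). It is \emph{$k$-copositive} if its composition with the transpose is $k$-positive. It is \emph{decomposable} if it is the sum of a completely positive map and a completely copositive map, which means that its Choi matrix is $X + Y^\Gamma$ for some $X,Y \geq 0$.

\section{Formally Normal Operators and $k$-Super Minimal Cones}\label{sec:formal}

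We now describe a general way of producing a witness and a PPT state from one family of operators. The operators may be unbounded, but everything in this section is algebraic.

\begin{defn}
	Let $\cl{D}$ be a complex inner product space, not necessarily complete. A tuple $S = (S_1,\ldots,S_d)$ of linear maps $\cl{D} \rightarrow \cl{D}$ is \emph{formally normal} if there are linear maps $T_j : \cl{D} \rightarrow \cl{D}$ such that $\ip{S_ju}{v} = \ip{u}{T_jv}$ for all $u,v \in \cl{D}$, and the $2d$ maps $S_1,\ldots,S_d,T_1,\ldots,T_d$ commute pairwise.
\end{defn}

We set $S_0 := T_0 := I$. If $p$ is a polynomial in $\zeta_1,\ldots,\zeta_d$ and their conjugates, we define $p(S)$ by substituting $S_j$ for $\zeta_j$ and $T_j$ for $\overline{\zeta_j}$. This substitution is multiplicative, and
\begin{align}\label{eq:normal}
	\ip{p(S)u}{v} = \ip{u}{\overline{p}(S)v}, \qquad \|p(S)u\| = \|\overline{p}(S)u\|.
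\end{align}
We say that $S$ has \emph{gap} $c > 0$ if
\begin{align}\label{eq:gap}
	\Big\| \Big(a + \sum_{j=1}^d b_jS_j\Big)u \Big\|^2 \geq c \, \|b\|^2 \|u\|^2 \quad \text{for all } a \in \bb{C}, \ b \in \bb{C}^d, \ u \in \cl{D}.
\end{align}
By~\eqref{eq:normal}, the formally normal tuple $T = (T_1,\ldots,T_d)$ then has gap $c$ as well.

Fix a subspace $\cl{H} \subseteq \cl{D}$ of finite dimension $m$, and identify it with $\bb{C}^m$ by means of an orthonormal basis. Define positive semidefinite operators $Q,E \in M_m \otimes M_n$ by
\begin{align}\label{eq:QE}
	\ip{v}{Qv} := \sum_{j=1}^d \|S_jv_0 - v_j\|^2, \qquad \ip{v}{Ev} := \|v_0\|^2.
\end{align}
The norms here are taken in $\cl{D}$, so $\cl{H}$ need not be invariant under the $S_j$. Our first result converts the norm bound~\eqref{eq:gap} into positivity in $OMIN^{n-1}(M_n)$.

\begin{prop}\label{prop:witness}
	Let $S$ be formally normal with gap $c$, and let $W := Q - cE$. Then $W$ and $W^\Gamma$ both belong to $C_m^{min,n-1}$.
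\end{prop}
\begin{proof}
	Suppose that $SR(v) \leq n-1$. If $v_0 = 0$ then $\ip{v}{Wv} = \ip{v}{Qv} \geq 0$. Otherwise, choose a nontrivial relation $av_0 + \sum_{j=1}^d b_jv_j = 0$. Since $v_0 \neq 0$ we have $b \neq 0$, and we may assume $\|b\| = 1$. The Cauchy--Schwarz inequality and~\eqref{eq:gap} give
	\begin{align*}
		\ip{v}{Qv} \geq \Big\| \sum_{j=1}^d b_j(S_jv_0 - v_j) \Big\|^2 = \Big\| \Big(a + \sum_{j=1}^d b_jS_j\Big)v_0 \Big\|^2 \geq c\|v_0\|^2.
	\end{align*}
	Hence $W \in C_m^{min,n-1}$.

	For the partial transpose, let $\Pi$ be the orthogonal projection onto $\cl{H}$. The off-diagonal blocks of $W$ are zero except for $W_{j0} = -\Pi S_j|_{\cl{H}}$ and $W_{0j} = -\Pi T_j|_{\cl{H}}$, where $1 \leq j \leq d$. The diagonal blocks do not change when $S$ is replaced by $T$, because $\|S_jv_0\| = \|T_jv_0\|$. So $W^\Gamma$ is the operator built from $T$ in the same way, and the first part applies to it.
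\end{proof}

We next construct the states. Let $\cl{F}(\cl{D})$ be the linear span of the operators $fg^*$ with $f,g \in \cl{D}$. This space is closed under adjoints and under multiplication on either side by $S_j$ and $T_j$; for example, $S_j(fg^*) = (S_jf)g^*$ and $(fg^*)S_j = f(T_jg)^*$. In particular, $[S_j,K] := S_jK - KS_j$ lies in $\cl{F}(\cl{D})$ whenever $K$ does. If the range of $K$ is contained in $\cl{H}$, then each operator $Kp(S)K^*$ has range in $\cl{H}$ and vanishes on $\cl{H}^\perp$, so we may regard it as an element of $M_m$.

\begin{prop}\label{prop:state}
	Let $S$ be formally normal, and let $K \in \cl{F}(\cl{D})$ have range contained in $\cl{H}$. Then
	\begin{align*}
		\rho_K := \sum_{i,j=0}^d KS_iT_jK^* \otimes \ketbra{i}{j}
	\end{align*}
	is positive semidefinite and PPT, and
	\begin{align}\label{eq:traces}
		\Tr(Q\rho_K) = \sum_{j=1}^d \big\|[S_j,K]\big\|_2^2, \qquad \Tr(E\rho_K) = \|K\|_2^2.
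	\end{align}
\end{prop}
\begin{proof}
	The $(i,j)$ block of $\rho_K^\Gamma$ is $KS_jT_iK^* = KT_iS_jK^*$. For every $v$ we therefore have
	\begin{align*}
		\ip{v}{\rho_Kv} = \Big\|\sum_{j=0}^d T_jK^*v_j\Big\|^2, \qquad \ip{v}{\rho_K^\Gamma v} = \Big\|\sum_{j=0}^d S_jK^*v_j\Big\|^2,
	\end{align*}
	which proves the first claim.

	Now let $\{e_\ell\}$ be an orthonormal basis of the sum of the ranges of the operators $T_jK^*$ for $0 \leq j \leq d$. Every $KS_j$ and every $S_jK$ vanishes on the orthogonal complement of this finite-dimensional space. Thus $\rho_K = \sum_\ell \psi_\ell\psi_\ell^*$, where $\psi_\ell := \sum_{j=0}^d KS_je_\ell \otimes \ket{j}$. By~\eqref{eq:QE},
	\begin{align*}
		\ip{\psi_\ell}{Q\psi_\ell} = \sum_{j=1}^d \big\|(S_jK - KS_j)e_\ell\big\|^2, \qquad \ip{\psi_\ell}{E\psi_\ell} = \|Ke_\ell\|^2.
	\end{align*}
	Summing over $\ell$ gives~\eqref{eq:traces}.
\end{proof}

In view of~\eqref{eq:duality}, we will have $SN(\rho_K) = n$ as soon as $S$ has gap $c$ and $\sum_j \|[S_j,K]\|_2^2 < c\|K\|_2^2$. It remains to show that these two requirements can be met together.

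\section{Norm Estimates for Aharonov--Bohm Operators}\label{sec:AB}

Our operators are Cauchy--Riemann operators, twisted by a small flux at each point of a planar lattice. On a small disc that avoids the lattice, the twist can be removed by a change of phase, and this will give the almost commutation. It cannot be removed along a circle that surrounds a lattice point, and this will give the gap.

Let $L \geq 10$ be an integer. Identify $\bb{C}$ with $\bb{R}^2$ and set
\begin{align*}
	\alpha := \frac{1}{8d}, \quad \Lambda := \{0,\ldots,L\}^2, \quad \Omega := (0,L)^2 \setminus \Lambda, \quad \theta(z) := \alpha\sum_{\omega \in \Lambda} \arg(z - \omega).
\end{align*}
The function $\theta$ is multivalued, but its local branches differ by constants. Its derivatives are therefore smooth single-valued functions on $\bb{C} \setminus \Lambda$.

Let $\cl{D} := C_c^\infty(\Omega^d)$ with the $L^2$ inner product, and write $\Theta(z) := \sum_{j=1}^d \theta(z_j)$. For $\xi \in \bb{C}^d = \bb{R}^{2d}$, let $\partial_\xi$ be the real directional derivative along $\xi$, and define
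\begin{align*}
	P_\xi u := -i\,\partial_\xi u + (\partial_\xi\Theta)u \qquad (u \in \cl{D}).
\end{align*}
Each $P_\xi$ is a symmetric operator that maps $\cl{D}$ into itself, and $\xi \mapsto P_\xi$ is real linear. Locally we have $P_\xi = e^{-i\Theta}(-i\partial_\xi)e^{i\Theta}$, so these operators all commute. If $e_1,\ldots,e_d$ is the standard basis of $\bb{C}^d$, it follows that
\begin{align}\label{eq:Sj}
	S_j := P_{e_j} + iP_{ie_j}, \qquad T_j := P_{e_j} - iP_{ie_j}
\end{align}
define a formally normal tuple. Note that $S_j$ is the one-variable operator
\begin{align*}
	R := -2i\,\dbar + 2\,\dbar\theta, \qquad \text{where } \dbar := \tfrac{1}{2}(\partial_x + i\partial_y),
\end{align*}
acting in the variable $z_j$.

We prove the gap by restricting to complex lines. The fluxes that such a line meets all have the same orientation, and $\alpha$ is small enough that nearby fluxes cannot add up to an integer.

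\begin{lemma}\label{lem:gap}
	For every $L$, the tuple~\eqref{eq:Sj} has gap $c := 1/(8d^2)$.
\end{lemma}
\begin{proof}
	Since $\max_j |b_j|^2 \geq \|b\|^2/d$, it is enough to show that
	\begin{align*}
		\Big\| \Big(a + \sum_{j=1}^d b_jS_j\Big)u \Big\|^2 \geq \alpha \max_j |b_j|^2 \, \|u\|^2.
	\end{align*}
	After rescaling and permuting the coordinates, we may assume that $b_1 = 1$ and $|b_j| \leq 1$ for all $j$. The unimodular function $\phi(z) := \exp(i\,{\rm Re}(\overline{a}z_1))$ satisfies $S_1(\phi u) = \phi(S_1 + a)u$ and $S_j(\phi u) = \phi S_ju$ for $j \geq 2$. So we may also assume that $a = 0$.

	Put $\xi := \overline{b}$. Separating real and imaginary parts gives $\sum_j b_jS_j = P_\xi + iP_{i\xi}$. Because $P_\xi$ and $P_{i\xi}$ are symmetric and commute, the inequality to be proved is
	\begin{align}\label{eq:goal}
		\|P_\xi u\|^2 + \|P_{i\xi}u\|^2 \geq \alpha\|u\|^2.
	\end{align}

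	Extend $u$ by zero to $\bb{C}^d$. Every point of $\bb{C}^d$ can be written uniquely as $z' + t\xi$ with $t \in \bb{C}$ and $z'_1 = 0$, and this change of variables preserves Lebesgue measure. Fix $z'$ with $z'_2,\ldots,z'_d \notin \Lambda$, which excludes only a null set, and let
	\begin{align*}
		f(t) := u(z' + t\xi), \qquad G(t) := \big(|P_\xi u|^2 + |P_{i\xi}u|^2\big)(z' + t\xi).
	\end{align*}
	By Fubini's theorem, \eqref{eq:goal} will follow once we show that $\int_{\bb{C}} G \geq \alpha\int_{\bb{C}} |f|^2$.

	For each $j$ with $\xi_j \neq 0$ and each $\omega \in \Lambda$, set $t_{j,\omega} := (\omega - z'_j)/\xi_j$. In particular $t_{1,\omega} = \omega$. The smooth function $f$ is supported in $(0,L)^2$ and vanishes near every $t_{j,\omega}$. Up to a locally constant term, $\Theta(z' + t\xi)$ equals
	\begin{align*}
		\vartheta(t) := \alpha\sum_{j : \xi_j \neq 0} \ \sum_{\omega \in \Lambda} \arg(t - t_{j,\omega}).
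	\end{align*}
	For fixed $j$, the points $t_{j,\omega}$ are at mutual distance at least $1/|\xi_j| \geq 1$. An open disc of radius $1/\sqrt{2}$ contains at most four points at mutual distance at least $1$, since two points in the same quarter of the disc are less than $1$ apart.

	Fix $\omega \in \Lambda$, let $D_\omega$ be the open disc of radius $1/\sqrt{2}$ about $\omega$, and use polar coordinates $t = \omega + re^{i\varphi}$ on it. Away from the points $t_{j,\omega'}$ we have
	\begin{align*}
		G = |\nabla_rf|^2 + r^{-2}|\nabla_\varphi f|^2, \quad \text{where } \nabla_r := \partial_r + i\partial_r\vartheta, \ \ \nabla_\varphi := \partial_\varphi + i\partial_\varphi\vartheta.
	\end{align*}
	For all but finitely many $r \in (0,1/\sqrt{2})$, the circle of radius $r$ avoids these points. It encloses $t_{j,\omega'}$ for at least $1$ and at most $4d$ pairs $(j,\omega')$. The mean value $\mu$ of $\partial_\varphi\vartheta$ on the circle is $\alpha$ times the number of such pairs, so $\alpha \leq \mu \leq 1/2$. On this circle, the function
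	\begin{align*}
		F(\varphi) := f(\omega + re^{i\varphi})\exp\Big(i\int_0^\varphi (\partial_\varphi\vartheta - \mu)\Big)
	\end{align*}
	is smooth and $2\pi$-periodic, with $|F| = |f|$ and $|F' + i\mu F| = |\nabla_\varphi f|$. Since $|\nu + \mu| \geq \alpha$ for every integer $\nu$, expanding $F$ in a Fourier series yields
	\begin{align}\label{eq:circle}
		\int_0^{2\pi} |\nabla_\varphi f|^2 \, d\varphi \geq \alpha^2J(r), \quad \text{where } J(r) := \int_0^{2\pi} |f(\omega + re^{i\varphi})|^2 \, d\varphi.
	\end{align}
	Using the Cauchy--Schwarz inequality and~\eqref{eq:circle}, we obtain
	\begin{align*}
		J'(r) = 2\,{\rm Re}\int_0^{2\pi} \overline{f}\,\nabla_rf \, d\varphi
		& \leq \frac{2}{\alpha}\Big(\int_0^{2\pi} |\nabla_\varphi f|^2 d\varphi\Big)^{1/2}\Big(\int_0^{2\pi} |\nabla_rf|^2 d\varphi\Big)^{1/2} \\
		& \leq \frac{r}{\alpha}\int_0^{2\pi} G \, d\varphi.
	\end{align*}
	The function $J$ is smooth and $J(0) = 0$. Hence $J(r) \leq \alpha^{-1}\int_{D_\omega} G$ for all $r < 1/\sqrt{2}$, and so
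	\begin{align*}
		\int_{D_\omega} |f|^2 = \int_0^{1/\sqrt{2}} J(r)\,r\,dr \leq \frac{1}{4\alpha}\int_{D_\omega} G.
	\end{align*}
	The discs $D_\omega$ cover $(0,L)^2$ except for finitely many points, and no point lies in more than four of them. Summing over $\omega$ gives $\int |f|^2 \leq \alpha^{-1}\int G$, as required.
\end{proof}

The gap does not depend on $L$. In contrast, the next lemma shows that the commutators can be made small by taking $L$ large. The reason is that a point in the plane can be cut out by a function of arbitrarily small Dirichlet energy.

\begin{lemma}\label{lem:folner}
	There is an absolute constant $C_1 \geq 1$ such that, for every $L \geq 10$, some nonzero $K_1 \in \cl{F}(C_c^\infty(\Omega))$ satisfies
	\begin{align*}
		{\rm rank}(K_1) \leq e^{C_1L} \quad \text{and} \quad \big\|[R,K_1]\big\|_2^2 \leq \frac{C_1}{L}\|K_1\|_2^2.
	\end{align*}
\end{lemma}
\begin{proof}
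	We write $C$ for absolute constants, which may change from line to line. They do not depend on $d$, since we only use $0 < \alpha \leq 1$. We identify $F \in C_c^\infty(\Omega \times \Omega)$ with the operator $u \mapsto \int F(\cdot,w)u(w)\,dw$, whose Hilbert--Schmidt norm is the $L^2$ norm of $F$. Integration by parts shows that $[R,F]$ has kernel
	\begin{align}\label{eq:kernel}
		-2i\big(\dbar_z + \dbar_w\big)F(z,w) + 2\big(\dbar\theta(z) - \dbar\theta(w)\big)F(z,w).
	\end{align}

	We begin with a cutoff function. Fix a smooth $h : \bb{R} \rightarrow [0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $z = x + iy$, let
	\begin{align*}
		\chi(z) := h(x)h(L-x)h(y)h(L-y)\prod_{\omega \in \Lambda} h\Big(3 + \frac{\log|z - \omega|}{L}\Big).
	\end{align*}
	The factor indexed by $\omega$ equals $0$ when $|z - \omega| \leq \delta := e^{-2L}$, and it equals $1$ when $|z - \omega| \geq e^{-L}$. Thus $\chi \in C_c^\infty(\Omega)$, and its support is at distance at least $\delta$ from $\bb{C} \setminus \Omega$. The gradients of these $(L+1)^2$ factors have disjoint supports, and each has squared $L^2$ norm at most
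	\begin{align*}
		2\pi\|h'\|_\infty^2\int_{e^{-2L}}^{e^{-L}} \frac{dr}{L^2r} \leq \frac{C}{L}.
	\end{align*}
	The product of the first four factors has a bounded gradient, supported on a set of area at most $4L$. Consequently
	\begin{align}\label{eq:cutoff}
		\int |\nabla\chi|^2 \leq CL, \qquad \int \chi^2 \geq (L-4)^2 - \pi(L+1)^2e^{-2L} \geq \frac{L^2}{4}.
	\end{align}

	Next, fix a smooth function $\kappa_0$ of $L^2$ norm one that is supported in $\{|z| < 1/2\}$. Put $\kappa(z) := \delta^{-1}\kappa_0(z/\delta)$, which also has norm one, and define
	\begin{align*}
		F(z,w) := \chi(z)\,\kappa(z - w)\,e^{-i(\theta(z) - \theta(w))}.
	\end{align*}
	Whenever $\chi(z)\kappa(z - w) \neq 0$, the open disc of radius $\delta$ about $z$ contains $w$ and lies in $\Omega$. We compute $\theta(z) - \theta(w)$ using a single branch of $\theta$ on that disc, and the result does not depend on the branch. So $F$ is a well-defined element of $C_c^\infty(\Omega \times \Omega)$. In~\eqref{eq:kernel}, the derivative of the exponential cancels the second term, and $\dbar_z + \dbar_w$ annihilates $\kappa(z - w)$. The kernel of $[R,F]$ is therefore
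	\begin{align*}
		-2i\,\dbar\chi(z)\,\kappa(z - w)\,e^{-i(\theta(z) - \theta(w))}.
	\end{align*}
	Since $\chi$ is real, $|2\dbar\chi| = |\nabla\chi|$, and~\eqref{eq:cutoff} gives
	\begin{align}\label{eq:F}
		\big\|[R,F]\big\|_2 \leq C\sqrt{L}, \qquad \|F\|_2 \geq L/2.
	\end{align}

	It remains to replace $F$ by an operator of controlled rank. On the support of $F$, both $z$ and $w$ are at distance at least $\delta/2$ from $\bb{C} \setminus \Omega$. The first and second derivatives of $\theta$ at such points are at most $CL^2\delta^{-2}$, and the derivatives of $\chi$ and $\kappa$ of order at most two are at most $C\delta^{-3}$. Hence the Sobolev norm $\|F\|_{H^2}$ is at most $e^{CL}$. Regard $F$ as a periodic function on the cube $[0,L]^4$, and let $F_N$ be the part of its Fourier series with indices in $\{-N,\ldots,N\}^4$. By Parseval's identity, on this cube we have
	\begin{align*}
		\|F - F_N\|_{H^1} \leq \frac{CL}{N}\|F\|_{H^2} \leq \frac{e^{CL}}{N}.
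	\end{align*}
	Choose a smooth $\eta : \bb{C} \rightarrow [0,1]$ with $|\nabla\eta| \leq C/\delta$ that equals $1$ at distance at least $\delta/2$ from $\bb{C} \setminus \Omega$, and equals $0$ at distance at most $\delta/4$ from it. Set
	\begin{align*}
		K_1(z,w) := \eta(z)\eta(w)F_N(z,w).
	\end{align*}
	Then $K_1 \in \cl{F}(C_c^\infty(\Omega))$ has rank at most $(2N+1)^2$, and $K_1 - F$ has kernel $\eta(z)\eta(w)(F_N - F)(z,w)$. Since $|\nabla\theta| \leq CL^2/\delta$ on the support of $\eta$, formula~\eqref{eq:kernel} shows that
	\begin{align*}
		\|K_1 - F\|_2 + \big\|[R,K_1 - F]\big\|_2 \leq \frac{e^{CL}}{N}.
	\end{align*}
	Take $N := \lceil e^{CL} \rceil$. Then~\eqref{eq:F} gives $\|[R,K_1]\|_2 \leq C\sqrt{L} + 1$ and $\|K_1\|_2 \geq L/2 - 1$, which proves the lemma.
\end{proof}

Tensor powers now give the operator needed in Proposition~\ref{prop:state}. The constant $C_0$ below is fixed for the rest of the paper.

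\begin{cor}\label{cor:tuple}
	There is an absolute constant $C_0$ with the following property. For every $n \geq 2$ and $0 < \eps \leq 1$, there exist a formally normal tuple $(S_1,\ldots,S_{n-1})$ with gap $c > 0$ on an infinite-dimensional space $\cl{D}$, and an operator $K \in \cl{F}(\cl{D})$, such that
	\begin{align*}
		\|K\|_2 = 1, \qquad \sum_{j=1}^{n-1} \big\|[S_j,K]\big\|_2^2 \leq \frac{\eps c}{2}, \qquad {\rm rank}(K) + 1 \leq \exp(C_0n^4/\eps).
	\end{align*}
\end{cor}
\begin{proof}
	Use the tuple~\eqref{eq:Sj} with $L := \lceil 16C_1d^3/\eps \rceil$. It has gap $c = 1/(8d^2)$ by Lemma~\ref{lem:gap}. Scale the operator of Lemma~\ref{lem:folner} so that $\|K_1\|_2 = 1$, and let $K := K_1^{\otimes d}$. The commutator $[S_j,K]$ is obtained by replacing the $j$th tensor factor of $K$ by $[R,K_1]$. The sum above is therefore at most $dC_1/L \leq \eps c/2$. Finally, ${\rm rank}(K) \leq e^{C_1Ld} \leq \exp(17C_1^2d^4/\eps)$.
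\end{proof}

\section{PPT States and $k$-Super Maximal Operator Systems}\label{sec:main}

We can now prove the main result. Its second part says that vectors of full Schmidt rank make up almost all of any decomposition of the state.

\begin{thm}\label{thm:main}
	Let $n \geq 2$, $0 < \eps \leq 1$ and $m \geq \exp(C_0n^4/\eps)$. Then there is a PPT state $\rho \in M_m \otimes M_n$ with
	\begin{align*}
		SN(\rho) = SN(\rho^\Gamma) = n.
	\end{align*}
	Moreover, $\rho$ can be chosen so that
	\begin{enumerate}[(a)]
		\item $\Tr(W\rho) < 0$ for some $W$ such that $W, W^\Gamma \in C_m^{min,n-1}$; and
		\item every $\sigma \in C_m^{max,n-1}$ with $\sigma \leq \rho$ has $\Tr(\sigma) < \eps$.
	\end{enumerate}
\end{thm}
\begin{proof}
	Take $S$, $c$ and $K$ from Corollary~\ref{cor:tuple}, and let $\cl{H} \subseteq \cl{D}$ be an $m$-dimensional subspace that contains the range of $K$. By Proposition~\ref{prop:state}, $\rho_K$ is PPT and
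	\begin{align}\label{eq:values}
		\Tr(E\rho_K) = 1, \qquad \Tr(Q\rho_K) \leq \eps c/2.
	\end{align}
	Choose $s > 0$ with $s^2\,\Tr(\rho_K) < \eps/2$, and define
	\begin{align*}
		D := I_m \otimes {\rm diag}(1,s,\ldots,s), \qquad \tau := \Tr(D\rho_KD), \qquad \rho := \tau^{-1}D\rho_KD.
	\end{align*}
	Then $\rho$ is a PPT state, and $\tau \geq \Tr(E\rho_K) = 1$.

	For (a), let $W := D^{-1}(Q - cE)D^{-1}$. Conjugation by $D^{-1}$ preserves $C_m^{min,n-1}$ and commutes with the partial transpose, so $W,W^\Gamma \in C_m^{min,n-1}$ by Proposition~\ref{prop:witness}. By~\eqref{eq:values},
	\begin{align*}
		\Tr(W^\Gamma\rho^\Gamma) = \Tr(W\rho) \leq \tau^{-1}(\eps c/2 - c) < 0.
	\end{align*}
	It follows from~\eqref{eq:duality} that neither $\rho$ nor $\rho^\Gamma$ lies in $C_m^{max,n-1}$. Both therefore have Schmidt number $n$.

	For (b), let $\sigma \in C_m^{max,n-1}$ satisfy $\sigma \leq \rho$, and put $\sigma' := \tau D^{-1}\sigma D^{-1}$. Then $\sigma' \in C_m^{max,n-1}$ and $\sigma' \leq \rho_K$. Applying~\eqref{eq:duality} to $Q - cE$ and using $Q \geq 0$, we find that
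	\begin{align*}
		c\,\Tr(E\sigma') \leq \Tr(Q\sigma') \leq \Tr(Q\rho_K) \leq \eps c/2.
	\end{align*}
	Since $D^2 = E + s^2(I - E)$, we conclude that
	\begin{align*}
		\Tr(\sigma) \leq \Tr(D^2\sigma') \leq \eps/2 + s^2\,\Tr(\rho_K) < \eps,
	\end{align*}
	which completes the proof.
\end{proof}

The PPT cones are the matrix cones of the operator system structure that $M_n$ inherits from the embedding $X \mapsto X \oplus X^t$ into $M_{2n}$. We denote this operator system by $PPT(M_n)$. Theorem~\ref{thm:main} then has the following equivalent or dual forms.

\begin{cor}\label{cor:maps}
	Let $n \geq 2$ and $m \geq \exp(C_0n^4)$. Then
	\begin{enumerate}[(a)]
		\item the identity map $PPT(M_n) \rightarrow OMAX^k(M_n)$ is completely positive if and only if $k \geq n$;
		\item there is an indecomposable map $M_n \rightarrow M_m$ that is both $(n-1)$-positive and $(n-1)$-copositive;
		\item there is a trace-preserving map $M_n \rightarrow M_m$ that is completely positive and completely copositive, but not $(n-1)$-partially entanglement breaking.
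	\end{enumerate}
\end{cor}
\begin{proof}
	Let $\rho$ and $W$ be given by Theorem~\ref{thm:main} with $\eps = 1$. For $k \geq n$, the cones of $OMAX^k(M_n)$ contain all positive semidefinite operators, while for $k < n$ they omit $\rho$. This proves (a).

	For (b), take the map with Choi matrix $W$. If $W = X + Y^\Gamma$ with $X,Y \geq 0$, then $\Tr(W\rho) = \Tr(X\rho) + \Tr(Y\rho^\Gamma) \geq 0$, a contradiction.

	For (c), let $B \in M_n$ be the partial trace of $\rho$ over the first factor. It is invertible because $SN(\rho) = n$. The operator $(I_m \otimes B^{-1/2})\rho(I_m \otimes B^{-1/2})$ is PPT, has Schmidt number $n$, and is the Choi matrix of a trace-preserving map.
\end{proof}

Part (b) is optimal in the order of positivity, since $n$-positive maps on $M_n$ are completely positive. It also determines the C$^*$-algebras on which $k$-positivity implies decomposability. Tomiyama \cite{Tom82} proved that if all irreducible representations of a C$^*$-algebra $\cl{A}$ have dimension at most $k$, then every $k$-positive map from $\cl{A}$ to a C$^*$-algebra is completely positive. We obtain a converse from decomposability alone.

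\begin{cor}
	Let $\cl{A}$ be a C$^*$-algebra and let $k \geq 1$. Every $k$-positive map from $\cl{A}$ to a matrix algebra is decomposable if and only if every irreducible representation of $\cl{A}$ has dimension at most $k$.
\end{cor}
\begin{proof}
	The ``if'' direction follows from Tomiyama's theorem. Conversely, suppose that the space of an irreducible representation $\pi$ contains orthonormal vectors $f_0,\ldots,f_k$. By Kadison's transitivity theorem, there are $a_i \in \cl{A}$ with $\pi(a_i)f_j = \delta_{ij}f_0$ for $0 \leq i,j \leq k$. Define completely positive maps $\iota : M_{k+1} \rightarrow \cl{A}$ and $\Psi : \cl{A} \rightarrow M_{k+1}$ by
	\begin{align*}
		\iota(\ketbra{i}{j}) := a_i^*a_j, \qquad \Psi(a) := \big(\ip{f_i}{\pi(a)f_j}\big)_{i,j}.
	\end{align*}
	Then $\Psi \circ \iota$ is the identity. Let $\Phi$ be the map of Corollary~\ref{cor:maps}(b) with $n = k+1$. The map $\Phi \circ \Psi$ is $k$-positive. If it were decomposable, then $\Phi = \Phi \circ \Psi \circ \iota$ would be decomposable too.
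\end{proof}

\begin{remark}{\rm
	Our bound on $m$ is large, and we make no claim that it is close to optimal. The smallest $m$ that allows a PPT state of Schmidt number $n$ remains unknown for every $n \geq 3$. In particular, Theorem~\ref{thm:main} does not decide the conjecture of \cite{CMW19} for $m = n$, or the case $(m,n) = (4,3)$ considered in \cite{MMO21}.
}\end{remark}

\section{Semidefinite Programs as Separability Criteria}\label{sec:sdp}

The PPT criterion is the first level of the Doherty--Parrilo--Spedalieri hierarchy of semidefinite separability tests \cite{DPS04}. One might hope that a higher level, or some other semidefinite test, would at least exclude the largest Schmidt number. We now show that none does.

A \emph{spectrahedral shadow} is a set of the form $\pi(\cl{L} \cap M_N^+)$, where $\cl{L}$ is a real affine space of Hermitian $N \times N$ matrices, $M_N^+$ is the positive semidefinite cone, and $\pi$ is a real linear map. These are the sets that can be described by a finite semidefinite program with auxiliary variables, and they are closed under finite intersections. We consider shadows in the Hermitian part of $M_m \otimes M_n$. To a Hermitian operator $W$ in this space we associate the polynomial
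\begin{align*}
	p_W(x,\zeta) := \big\langle (1,x) \otimes (1,\zeta), \, W\big((1,x) \otimes (1,\zeta)\big) \big\rangle, \qquad x \in \bb{C}^{m-1}, \ \zeta \in \bb{C}^d.
\end{align*}
We regard $p_W$ as a real polynomial in the real and imaginary parts of $x$ and $\zeta$.

The following lemma is a version, for $k$-block positive operators, of the obstruction found by Scheiderer \cite{Sch18} and used by Fawzi \cite{Faw21}. Its first step is the factorization argument of \cite{GPT13}, in the semialgebraic form given in \cite{Faw21}. We use two standard facts from real algebraic geometry \cite{BCR98}: a surjective semialgebraic map has a semialgebraic right inverse, and a semialgebraic function on an open set is real analytic on a dense open subset.

\begin{lemma}\label{lem:sos}
	Suppose that $\cl{R} \subseteq C_m^{max,k}$ is a spectrahedral shadow that contains every separable state. Then $p_W$ is a sum of squares of real polynomials for every $W \in C_m^{min,k}$.
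\end{lemma}
\begin{proof}
	Write $\cl{R} = \pi(\cl{L} \cap M_N^+)$. The range of an element of largest rank in $\cl{L} \cap M_N^+$ contains the ranges of all the others. After restricting to that subspace, we may assume that $\cl{L}$ contains a positive definite matrix. Every $W \in C_m^{min,k}$ is nonnegative on $\cl{R}$ by~\eqref{eq:duality}. Strong duality for strictly feasible semidefinite programs therefore gives $B \in M_N^+$ and $\beta \geq 0$, depending on $W$, such that
	\begin{align*}
		\Tr(W\pi(Z)) = \Tr(BZ) + \beta \quad \text{for all } Z \in \cl{L}.
	\end{align*}
	For nonzero $y \in \bb{C}^m$ and $z \in \bb{C}^n$, choose $Z(y,z) \in \cl{L} \cap M_N^+$ semialgebraically so that $\pi(Z(y,z))$ is the projection onto the span of $y \otimes z$. Then
	\begin{align*}
		\ip{y \otimes z}{W(y \otimes z)} = \|y\|^2\|z\|^2\Big(\big\|B^{1/2}Z(y,z)^{1/2}\big\|_2^2 + \beta\Big).
	\end{align*}
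	Let $\cl{U}$ be the real span of $\|y\|\|z\|$ and of the real and imaginary parts of the entries of $\|y\|\|z\|Z(y,z)^{1/2}$. This is a finite-dimensional space of semialgebraic functions that does not depend on $W$, and the function displayed above is a sum of squares of elements of $\cl{U}$.

	All elements of $\cl{U}$ are analytic near some point $(y_0,z_0)$. Because $C_m^{min,k}$ is invariant under invertible local transformations, we may change coordinates linearly in $y$ and in $z$ so that $y_0$ and $z_0$ are the first standard basis vectors. Now set $y = (1,x)$, $z = (1,\zeta)$ and $t := (x,\zeta)$. We obtain a finite-dimensional space $\cl{U}_0$ of real analytic functions on a ball about $t = 0$, such that every $p_W$ with $W \in C_m^{min,k}$ is a sum of squares of elements of $\cl{U}_0$ on that ball.

	A nonzero analytic function on the ball vanishes to finite order at $0$. By choosing a basis adapted to the filtration by order of vanishing, we get a basis $u_1,\ldots,u_r$ of $\cl{U}_0$ whose lowest homogeneous Taylor terms $q_1,\ldots,q_r$ are linearly independent. As $s \downarrow 0$, the functions $u_i^{(s)}(t) := s^{-\deg q_i}u_i(st)$ converge to $q_i$ uniformly on the unit ball.

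	Fix $W \in C_m^{min,k}$. Conjugating $W$ by ${\rm diag}(1,s^{-1},\ldots,s^{-1})$ in each tensor factor gives $W_s \in C_m^{min,k}$ with $p_W(t) = p_{W_s}(st)$. So for all small $s > 0$ there is a real positive semidefinite matrix $A^{(s)}$ such that, on the unit ball,
	\begin{align}\label{eq:gram}
		p_W = \sum_{i,j=1}^r A^{(s)}_{ij}u_i^{(s)}u_j^{(s)}.
	\end{align}
	Let $G^{(s)}$ be the Gram matrix of the functions $u_i^{(s)}$ in $L^2$ of the unit ball. It converges to the Gram matrix of the $q_i$, which is positive definite. Integrating~\eqref{eq:gram} shows that $\Tr(A^{(s)}G^{(s)})$ is independent of $s$, so $A^{(s)}$ stays bounded as $s \downarrow 0$. If $A \geq 0$ is a limit point, then $p_W = \sum_{i,j} A_{ij}q_iq_j$ on the unit ball, and hence everywhere. Factoring $A$ writes $p_W$ as a sum of squares.
\end{proof}

Proposition~\ref{prop:state} only used the fact that each $S_i$ commutes with each $T_j$. Because the $S_i$ also commute with one another, $\rho_K$ extends to a functional that is nonnegative on squares of polynomials of every degree. This gives our last result.

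\begin{thm}\label{thm:sdp}
	Let $n \geq 2$ and $m \geq \exp(C_0n^4)$. Every spectrahedral shadow that contains all separable states in $M_m \otimes M_n$ contains a PPT state of Schmidt number $n$.
\end{thm}
\begin{proof}
	Suppose that some shadow does not. Its intersection with the set of PPT states then satisfies the hypothesis of Lemma~\ref{lem:sos} with $k = n-1$.

	Take $S$, $c$ and $K$ from Corollary~\ref{cor:tuple} with $\eps = 1$. Let $\cl{H} \subseteq \cl{D}$ have dimension $m-1$ and contain the range of $K$, and let $W := Q - cE$ act on $\cl{H} \otimes \bb{C}^n$. By Proposition~\ref{prop:witness}, the extension of $W$ by zero to $(\bb{C} \oplus \cl{H}) \otimes \bb{C}^n$ lies in $C_m^{min,n-1}$. The polynomial associated with this extension is
	\begin{align*}
		q(x,\zeta) = \ip{x}{W(\zeta)x}, \quad \text{where } W(\zeta) := \sum_{i,j=0}^d \overline{\zeta_i}\zeta_jW_{ij} \text{ and } \zeta_0 := 1.
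	\end{align*}
	By Lemma~\ref{lem:sos}, $q$ is a sum of squares of real polynomials. Since $q$ is homogeneous of degree two in $x$, each of these polynomials is real linear in $x$. It can thus be written as ${\rm Re}\ip{f_\ell(\zeta)}{x}$, where $f_\ell$ is an $\cl{H}$-valued polynomial in $\zeta$ and $\overline{\zeta}$. Adding the resulting expressions for $q(x,\zeta)$ and $q(ix,\zeta) = q(x,\zeta)$ gives $2q = \sum_\ell |\ip{f_\ell(\zeta)}{x}|^2$. That is,
	\begin{align}\label{eq:matrixsos}
		2W(\zeta) = \sum_\ell f_\ell(\zeta)f_\ell(\zeta)^*.
	\end{align}

	Define a linear functional $\lambda$ on polynomials in $\zeta$ and $\overline{\zeta}$ with coefficients in $M_{m-1}$ by
	\begin{align*}
		\lambda(pX) := \Tr\big(XKp(S)K^*\big),
	\end{align*}
	where $p$ is a scalar polynomial and $X \in M_{m-1}$. If $f = \sum_i p_ih_i$ with scalar polynomials $p_i$ and vectors $h_i \in \cl{H}$, then~\eqref{eq:normal} gives
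	\begin{align*}
		\lambda(ff^*) = \sum_{i,j} \big\langle K^*h_j, \, (\overline{p_j}p_i)(S)K^*h_i \big\rangle = \Big\|\sum_i p_i(S)K^*h_i\Big\|^2 \geq 0.
	\end{align*}
	On the other hand, Proposition~\ref{prop:state} shows that
	\begin{align*}
		\lambda\big(W(\zeta)\big) = \sum_{i,j=0}^d \Tr\big(W_{ij}KS_jT_iK^*\big) = \Tr(W\rho_K) \leq -c/2 < 0.
	\end{align*}
	This contradicts~\eqref{eq:matrixsos}.
\end{proof}

\begin{remark}{\rm
	The dimension $m$ in Theorem~\ref{thm:sdp} does not depend on the relaxation. Thus, in one fixed space $M_m \otimes M_n$, every level of the hierarchy of \cite{DPS04} accepts a state of Schmidt number $n$. The same is true of every test that consists of applying finitely many positive maps to either subsystem. This is consistent with the convergence of the hierarchy, because the states depend on the level and approach the separable set as the level grows. The theorem also shows that, for these $m$, none of the cones $C_m^{max,k}$ with $k < n$ is a spectrahedral shadow.
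}\end{remark}

\end{document}
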